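\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\rH}{\mathrm H}
\newcommand{\rK}{\mathrm K}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\dtwo}{\delta_3^{\operatorname{mod}2}}
\newcommand{\pms}{\mathbb P^1-\{0,1,\infty\}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
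\DeclareMathOperator{\ad}{ad}

\title{On nilpotent obstructions of every order to $\pi_1$ sections\\ for $\pms$ over local and global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate Ellenberg's obstructions $\delta_n^\ell$, attached to the lower exponent $\ell$ central series of $\pi_1$, on the Jacobian of $\pms$. Over local fields we give residue symbol formulas, valid for every $n$, on large families of points. These include a formula suggested by Wickelgren. Her mod $2$ calculation of $\delta_3$ is extended to dyadic fields and to all number fields. The Hasse principle holds for $n\le 3$, and fails over $\Q$ for $\ell=2$ and every $n\ge4$. A corrected local-global principle holds for all $n$. The $n$-nilpotent section conjecture is false for all $n$.
\end{abstract}

\section{Introduction}

A rational point of a curve gives a section of every nilpotent quotient of the \'etale fundamental group, whereas a rational point of the Jacobian only gives a section of the abelian quotient. Ellenberg \cite{El} proposed measuring the difference one step of a central series at a time. For $X=\pms$, Wickelgren \cite{W1} evaluated the third step mod $2$ over $\R$ and over local fields of odd residue characteristic. We study steps of arbitrary order, at an arbitrary prime $\ell$, over local fields and number fields.

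To be precise, let $k$ be a number field or one of its completions. The map $t\mapsto(t,1-t)$ embeds $X$ in its generalized Jacobian $\mathbb G_m\times\mathbb G_m$. Let $\pi$ be the geometric pro-$\ell$ fundamental group of $X$, and let
$$\pi=P_1\supset P_2\supset P_3\supset\cdots$$
be its lower exponent $\ell$ central series. Kummer theory attaches to $(b,a)\in k^*\times k^*$ a class in $\rH^1(G_k,(\pi/P_{n+1})^{\ab})$. One writes $\delta_n^\ell(b,a)=0$ if this class comes from $\rH^1(G_k,\pi/P_{n+1})$. This is a necessary condition for $(b,a)$ to be the image of a point or tangential point of $X$.

The main theorem of \cite{W1} computes $\dtwo$, a quotient of $\delta_3^2$, above odd primes. That paper also raises three questions. Is there a power residue formula for all $n$? Do the local obstructions determine the global one? Do the obstructions of all orders together cut $X$ out of its Jacobian? Later work expresses parts of the higher obstructions as Massey products \cite{W2} and relates them to arithmetic Orr invariants \cite{KT}, but we know of no work answering these questions. We answer all three.

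Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} contains the local calculations. Let $K$ be a finite extension of $\Q_p$ with valuation $v$, residue field $\F_q$, and group of roots of unity $\mu(K)$.

\medskip
\noindent{\bf Theorem \ref{thm:tame}} {\em Let $\ell\ne p$. Suppose that exactly one of $b$, $a$, $-a/b$ is a unit, and call it $u$. Let $\ell^s$ be the largest power of $\ell$ dividing both $v(b)$ and $v(a)$. If $\ell=2$ and $q\equiv3\bmod4$, suppose that $s=0$. Then $\delta_n^\ell(b,a)=0$ if and only if $n\le s+1$ or $u$ reduces to an $\ell^{n-1-s}$-th power in $\F_q^*$.}

\medskip
\noindent{\bf Theorem \ref{thm:wild}} {\em Let $\ell=p$. Suppose that $b,a$ are linearly independent in $K^*/\mu(K)K^{*\ell}$. Then $\delta_n^\ell(b,a)=0$ if and only if $b\cup a=0$ in $\rH^2(G_K,\Z/\ell^{n-1}(2))$.}

\medskip
In particular, if $b,a$ are integers and $p\neq\ell$ divides $ab$ exactly once, then over $\Q_p$
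\begin{equation}\label{eq:hope}
\delta_n^\ell(b,a)=0\iff a+b\text{ is an $\ell^{n-1}$-th power mod }p .
\end{equation}
For $\ell=2$ this is the formula suggested in \cite[\S5.4]{W1}. The restriction on the valuations in Theorem~\ref{thm:tame} cannot be removed. By Proposition~\ref{prop:off}, if none of $b$, $a$, $a/b$ is a unit then some $\delta_n^\ell$ is nonzero, and for large $n$ the vanishing of $\delta_n^\ell(p,p^2)$ over $\Q_p$ is not a congruence condition on $p$.

Section~\ref{sec:global} treats number fields. Say that an obstruction satisfies the \emph{Hasse principle} if it vanishes over $k$ whenever it vanishes over every completion.

\medskip
\noindent{\bf Theorems \ref{thm:hasse} and \ref{thm:fail}} {\em The obstructions $\delta_2^\ell$, $\delta_3^\ell$ and $\dtwo$ satisfy the Hasse principle over every number field. Over $\Q$, the point $(-10,176)$ violates the Hasse principle for $\delta_n^2$ for every $n\ge4$.}

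\medskip
The first statement leads to a complete calculation of $\dtwo$ over all number fields in terms of Hilbert symbols (Corollary~\ref{cor:d3}). For general $n$, the Hasse principle is restored by fixing a small part of the lift globally.

\medskip
\noindent{\bf Theorem \ref{thm:lg}} {\em Let $k$ be a number field, and let $\ell$, $n$ and $(b,a)$ be arbitrary. Then $\delta_n^\ell(b,a)=0$ if and only if $(b,a)$ has a lift to the maximal metabelian quotient of $\pi/P_{n+1}$ which lifts to $\pi/P_{n+1}$ over every completion. If the vectors $(v(b),v(a))$, for the finite places $v\nmid\ell$, span $\F_\ell^2$, then ``metabelian'' may be replaced by ``$2$-nilpotent.''}

\medskip
The proof follows the method of Harpaz and Wittenberg for Massey products \cite{HW2} and rests on their theorem on homogeneous spaces \cite{HW1}. Our contribution is the control of the relevant Brauer groups. For related lifting problems with trivial Galois action, see \cite{PQ}. Theorem~\ref{thm:lg} gives a global version of \eqref{eq:hope} for $\ell\geq 5$ (Example~\ref{ex:global}). Finally, Proposition~\ref{prop:sc} shows that the point $(4,-1)$ lifts over $\Q$ to the whole pro-nilpotent completion. Hence the $n$-nilpotent section conjecture, disproved in \cite{W1} for $n=2$, fails for all $n$.

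The local calculation of $\delta_n^\ell$ remains incomplete in three cases: when none of $b$, $a$, $a/b$ is a unit, in the case excluded from Theorem~\ref{thm:tame} for $\ell=2$, and for dependent $b,a$ above $\ell$. In the first two we determine whether some obstruction is nonzero, but not which is the first.

\section{Ellenberg's obstructions for the exponent $\ell$ central series}\label{sec:prelim}

\subsection{The Galois action and lifts}

We use the conventions of \cite[\S2]{W1}, except that $\pi$ is pro-$\ell$. The base point is $\overrightarrow{01}$, and $\pi$ is free on loops $x,y$ around $0,1$. Write $[\pi]_i$ for the lower central series, $P_{i+1}=\overline{[\pi,P_i]P_i^\ell}$, and $\chi$ for the cyclotomic character. An element $g\in G_k$ acts by
\begin{equation}\label{eq:action}
g(x)=x^{\chi(g)},\qquad g(y)=\ff(g)^{-1}y^{\chi(g)}\ff(g),\qquad \ff(g)\in[\pi]_2 .
\end{equation}
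The action is unramified at the finite places not dividing $\ell$; see \cite{Ih,De}. Throughout, $n\geq2$, and
$$Q_n=\pi/P_{n+1},\qquad N_n=[Q_n,Q_n].$$

A choice of compatible roots of $b\in k^*$ gives a Kummer cocycle $G_k\to\Z_\ell(1)$, denoted $b$ or $\{b\}$.

\begin{definition}
Let $Q$ be a $G_k$-equivariant quotient of $\pi$. A \emph{lift} of $(b,a)$ to $Q$ is a cocycle $G_k\to Q$ whose image in $Q^{\ab}$ is $g\mapsto y^{a(g)}x^{b(g)}$. We write $\delta_n^\ell(b,a)=0$ if there is a lift to $Q_n$. For $\ell=2$, we write $\dtwo(b,a)=0$ if there is a lift to $\pi/P_4P_2^2$.
\end{definition}

Changing the roots changes $(b,a)$ by a coboundary, which does not affect the existence of a lift. So this agrees with \cite[\S\S2.3, 5.1]{W1}. The classes $b$ and $a$ of a section are the pullbacks of the Kummer classes of the functions $t$ and $1-t$. The automorphisms $t\mapsto1-t$ and $t\mapsto1/t$ of $X$ therefore show that the vanishing of $\delta_n^\ell$ is invariant under
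\begin{equation}\label{eq:sym}
(b,a)\mapsto(a,b),\qquad (b,a)\mapsto(1/b,-a/b).
\end{equation}

\subsection{The commutator subgroup}\label{sec:comm}

The elements $w^{\ell^{j-d}}$, for $w$ a basic commutator of degree $d\le j$, form a basis of $P_j/P_{j+1}$; see \cite{La} and \cite[\S5.1]{W1}. Hence an ordered product $\prod w^{e_w}$ lies in $P_j$ if and only if $\ell^{j-\deg w}$ divides $e_w$ whenever $\deg w<j$. In particular, for $i\le j$ the image of $P_j\cap[\pi]_i$ in $L_i=[\pi]_i/[\pi]_{i+1}$ is $\ell^{j-i}L_i$.

Let $\pi''$ be the closed commutator subgroup of $[\pi]_2$. The module $M=[\pi]_2/\pi''$ is free on $[x,y]$ over
$$\Lambda=\Z_\ell[[\pi^{\ab}]]=\Z_\ell[[\xi,\eta]],\qquad \xi=x-1,\quad\eta=y-1;$$
see \cite{Ih}. Put $I=(\xi,\eta)$ and $\fm=(\ell,\xi,\eta)$. The image of $[\pi]_i$ in $M$ is $I^{i-2}M$, so the image of $P_j\cap[\pi]_2$ is $\fm^{j-2}M$. Thus
$$N_n^{\ab}=M/\fm^{n-1}M,\qquad N_n/[Q_n]_3=\Z/\ell^{n-1}(2).$$
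By \cite[\S3.1]{W1}, the lifts of $(b,a)$ to $Q_n/[Q_n]_3$ are the maps
\begin{equation}\label{eq:c}
(b,a)_c:g\mapsto y^{a(g)}x^{b(g)}[x,y]^{c(g)},\qquad c\in C^1(G_k,\Z/\ell^{n-1}(2)),\quad Dc=-b\cup a .
\end{equation}

Let $W$ be a quotient of two $G_k$-stable normal subgroups of $Q_n$, contained in $N_n$, and suppose that $N_n$ acts trivially on $W$. When lifting $(b,a)$ we always give $W$ the \emph{twisted action}, which is \eqref{eq:action} followed by conjugation by $y^{a(g)}x^{b(g)}$. The obstruction to lifting through an extension with kernel $W$ is then a class in $\rH^2(G_k,W)$. We write $\widehat W=\Hom(W,\overline k^*)$, and use local duality and Poitou--Tate duality as in \cite[Ch.~VII, VIII]{NSW}.

\section{Evaluating $\delta_n^\ell$ over local fields}\label{sec:local}

Over $\R$, every pair of signs other than $(-,-)$ occurs on $X(\R)$. So $(b,a)$ lifts to $\pi$ unless $\ell=2$ and $a,b<0$, in which case $\delta_2^2(b,a)\ne0$. From now on $K$ is a finite extension of $\Q_p$, with $v$ and $\F_q$ as in the introduction.

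\subsection{Local $n$-nilpotent obstructions away from $\ell$}

Let $\ell\ne p$. Let $\varphi\in G_K$ lift the Frobenius, so $\chi(\varphi)=q$. Choose $\tau$ in the inertia group with $\{z\}(\tau)=v(z)$ for all $z\in K^*$.

\begin{lemma}\label{lem:pair}
We have $\delta_n^\ell(b,a)=0$ if and only if there are $\sigma,\rho\in\pi$, with images $x^{b(\varphi)}y^{a(\varphi)}$ and $x^{v(b)}y^{v(a)}$ in $\pi^{\ab}$, such that
\begin{equation}\label{eq:pair}
\sigma\varphi(\rho)\sigma^{-1}\equiv\rho^q\mod P_{n+1}.
\end{equation}
If $b$ and $a$ are units, then $(b,a)$ has an unramified lift to every $Q_n$.
\end{lemma}

\begin{proof}
Inertia acts trivially on $Q_n$, so a cocycle restricts to a homomorphism from inertia to an $\ell$-group. Hence it factors through the quotient $\Z_\ell\tau\rtimes\widehat\Z\varphi$ of $G_K$, whose defining relation is $\varphi\tau\varphi^{-1}=\tau^q$. For the values $\sigma,\rho$ of a cocycle at $\varphi,\tau$, this relation is \eqref{eq:pair}. For units, take $\rho=1$.
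\end{proof}

Suppose that $(v(b),v(a))=m(i,j)$, where $m\neq0$ and $i,j$ are coprime integers. Define $\theta:\pi\to\Z_\ell(1)$ by $\theta(x)=j$ and $\theta(y)=-i$. Put $\rho_0=x^iy^j$ and choose $w$ with $\theta(w)=1$. Then $\rho_0,w$ is a basis of $\pi$. So
$$S=(\ker\theta)^{\ab}$$
is free on $\rho_0$ over $\Z_\ell[[T]]$, where $T=w-1$. The Galois action on $S$ is semilinear, with $g(1+T)=(1+T)^{\chi(g)}$. Put $\fn=(\ell,T)$ and $\beta=jb(\varphi)-ia(\varphi)$.

\begin{lemma}\label{lem:onevar}
If $\delta_n^\ell(b,a)=0$, there is $U\in\Z_\ell[[T]]$ with $U(0)=m$ and
$$(1+T)^\beta\varphi(U\rho_0)\equiv qU\rho_0\mod\fn^nS .$$
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:pair} we have $\theta(\rho)=0$ and $\theta(\sigma)=\beta$. Let $U\rho_0$ be the image of $\rho$ in $S$. Mapping to $\pi^{\ab}$ shows that $U(0)=m$. In the quotient $S\rtimes\langle w\rangle$ of $\pi$, the subgroups $\fn^{r-1}S\rtimes\langle w^{\ell^{r-1}}\rangle$ form a central series with quotients of exponent $\ell$. They therefore contain the images of the $P_r$, and \eqref{eq:pair} gives the congruence.
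\end{proof}

\begin{theorem}\label{thm:tame}
Let $\ell\ne p$. Suppose that exactly one of $b$, $a$, $-a/b$ is a unit, and call it $u$. Let $\ell^s$ be the largest power of $\ell$ dividing both $v(b)$ and $v(a)$. If $\ell=2$ and $q\equiv3\bmod4$, suppose that $s=0$. Then $\delta_n^\ell(b,a)=0$ if and only if $n\le s+1$ or $u$ reduces to an $\ell^{n-1-s}$-th power in $\F_q^*$.
\end{theorem}

\begin{remark}\label{rem:tame}
(1) The extra hypothesis for $\ell=2$ is only used for the ``only if'' direction.

(2) If $b,a$ are integers and $p$ divides $ab$ exactly once, then $s=0$ and $u\equiv a+b\bmod p$. This gives \eqref{eq:hope}.

(3) The quotient $S\rtimes\langle w\rangle$ used below is Deligne's polylogarithmic quotient \cite{De}. It also underlies the Massey products of \cite{W2}.
\end{remark}

\begin{proof}
By \eqref{eq:sym} we may assume that $u=b$. Then $(i,j)=(0,1)$, $m=v(a)$, $\rho_0=y$, and we take $w=x$.

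Suppose that $b$ reduces to an $\ell^d$-th power, where $d=\max(n-1-s,0)$. By Hensel's lemma we may choose the roots of $b$ so that $\ell^d$ divides $b(\varphi)$. Put $\sigma=x^{b(\varphi)}y^{a(\varphi)}\ff(\varphi)$ and $\rho=y^m$. Then
$$\sigma\varphi(\rho)\sigma^{-1}\rho^{-q}=[x^{b(\varphi)},y^{qm}]\in[P_{d+1},P_{s+1}]\subset P_{n+1},$$
so $\delta_n^\ell(b,a)=0$ by Lemma~\ref{lem:pair}.

Conversely, suppose that $\delta_n^\ell(b,a)=0$. We may assume that there is a largest $d$ for which $b$ reduces to an $\ell^d$-th power, and we must show that $n\le d+s+1$. Let $\ell^e$ be the exact power of $\ell$ dividing $q-1$, so $d<e$. The class of $\beta=b(\varphi)$ mod $\ell^e$ corresponds to the root of unity $b^{(q-1)/\ell^e}\in\F_q^*$. Hence $\beta$ has $\ell$-adic valuation $d$.

Since $\ff(\varphi)\in\ker\theta$, we have $\varphi(y)=qy$ in $S$. Put $T'=(1+T)^q-1$. Lemma~\ref{lem:onevar} gives $U$ with $U(0)=m$ and
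\begin{equation}\label{eq:two}
\big((1+T)^\beta-1\big)U(T')+\big(U(T')-U(T)\big)\in\fn^n .
\end{equation}
We compute in the $\fn$-adic graded ring $\F_\ell[\lambda,T]$, where $\lambda$ is the class of $\ell$. If $\gamma\in\Z_\ell$ has valuation $h$, induction on $h$ shows that the initial form of $(1+T)^\gamma-1$ is a nonzero scalar times
$$Z_h=\begin{cases}\lambda^hT&\text{if $\ell$ is odd or $h=0$,}\\ \lambda^{h-1}T(\lambda+T)&\text{if $\ell=2$ and $h\ge1$.}\end{cases}$$
In particular $T'-T=(1+T)((1+T)^{q-1}-1)$ has initial form $Z_e$ up to a scalar.

Let $\overline U$ be the initial form of $U$ and $r$ its degree. As $U(0)=m$, we have $r\le s$. The first term of \eqref{eq:two} has initial form $Z_d\overline U$ up to a nonzero scalar, of degree $r+d+1$. The second term lies in $\fn^{r+e}$, and its class in degree $r+e$ is a scalar multiple of $Z_e\,\partial\overline U/\partial T$. Cancellation in degree $r+d+1$ would require $e=d+1$ and $r>0$. In that case $s>0$, so by hypothesis $\ell$ is odd or $e\ge2$. Then $Z_d$ and $Z_e$ have the same degree in $T$, and $Z_d\overline U$ has larger degree in $T$ than $Z_e\,\partial\overline U/\partial T$. So there is no cancellation, and $n\le r+d+1\le s+d+1$.
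\end{proof}

\subsection{The remaining valuations}

\begin{proposition}\label{prop:off}
{\rm(1)} Let $\ell\neq p$, and suppose that none of $b$, $a$, $a/b$ is a unit of $K$. Then $\delta_n^\ell(b,a)\ne0$ for all large $n$.

{\rm(2)} Fix $\ell$ and coprime integers $i,j$ with $ij(i-j)\ne0$. There is $n_0$ with the following property. For all $n\ge n_0$ and $B\ge1$, the obstruction $\delta_n^\ell(p^i,p^j)$ over $\Q_p$ is zero for a set of primes $p\equiv1\bmod B$ of positive density, and nonzero for another such set.
\end{proposition}

\begin{proof}
(1) We use a weight argument in the manner of Nakamura \cite{Na}. The hypothesis says that $ij(i-j)\ne0$. If all $\delta_n^\ell(b,a)$ vanish, Lemma~\ref{lem:onevar} and compactness give $U\ne0$ with
$$\Phi(U\rho_0)=qU\rho_0,\qquad\Phi=w^\beta\varphi .$$
By Weierstrass preparation there is a root of unity $\zeta$, of order $\ell^h$ say, such that $U(\zeta-1)\ne0$ and $\zeta^i,\zeta^j,\zeta^{i-j}\ne1$.

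Let $\pi_h=\theta^{-1}(\ell^h\Z_\ell)$. The group $\pi_h\rtimes G_\Q$ defines a geometrically cyclic cover of $X_\Q$. Let $J$ be the Jacobian of its smooth completion. We have
$$\pi_h^{\ab}=S/(w^{\ell^h}-1)S\ \oplus\ \Z_\ell w^{\ell^h},$$
so $U\rho_0$ has a nonzero component in the $\zeta$-eigenspace of $w$ on $\pi_h^{\ab}\otimes\overline\Q_\ell$. The kernel of $\pi_h^{\ab}\to T_\ell J$ is spanned by the inertia groups of the cusps. Each of these is fixed by $w^j$, $w^i$ or $w^{i-j}$, so has no component in that eigenspace. Thus $U\rho_0$ has nonzero image in $T_\ell J$.

On $T_\ell J$, the element $w$ generates a finite group normalized by $\varphi$. So $\Phi^c=\varphi^c$ for some $c\ge1$, and $q^c$ is an eigenvalue of $\varphi^c$. But the cover has potentially good reduction because $p\ne\ell$. By Weil's theorem the eigenvalues of $\varphi^c$ have absolute value $q^{c/2}$, a contradiction.

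(2) The argument above with $U=1$ gives an abelian variety $J$ over $\Q$ and a nonzero equivariant map $S\to T_\ell J$. By Ribet \cite{Ri}, $J(\Q^{\ab})$ has finite torsion. So some $g\in G_{\Q^{\ab}}$ acts nontrivially on $S$. Since $\chi(g)=1$, it acts by multiplication by a power series $F\ne1$. Choose $n_0$ with $F-1\notin\fn^{n_0}$, and let $n\ge n_0$.

For $(b,a)=(p^i,p^j)$ take the cocycles $i\{p\}$ and $j\{p\}$, so that $m=1$ and $\beta=0$. If a Frobenius element at $p$ acts as $g$ does on $S/\fn^nS$ and on $\mu_{B\ell^n}$, then the congruence of Lemma~\ref{lem:onevar} reads $(F-1)U\in\fn^n$ with $U$ a unit. Hence $\delta_n^\ell\ne0$. If instead Frobenius acts trivially on $Q_n$ and on $\mu_{B\ell^n}$, then $\gamma\mapsto\rho_0^{\{p\}(\gamma)}$ is a lift. Chebotarev's theorem completes the proof.
\end{proof}

\begin{corollary}
Let $\ell\ne p$ and $(b,a)\in K^*\times K^*$. Then $\delta_n^\ell(b,a)=0$ for all $n$ if and only if $b,a$ are both units, or one of $b$, $a$, $-a/b$ is a unit whose reduction has order prime to $\ell$.
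\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:pair} and Remark~\ref{rem:tame}(1). For necessity, pass to the unramified quadratic extension of $K$, and apply Theorem~\ref{thm:tame} and Proposition~\ref{prop:off}(1).
\end{proof}

\subsection{Local $n$-nilpotent obstructions above $\ell$}

Here each obstruction can be removed by correcting the previous stage of the lift, as in the proof of Massey vanishing for local fields \cite{MT2}.

\begin{theorem}\label{thm:wild}
Let $\ell=p$. Suppose that $b,a$ are linearly independent in $K^*/\mu(K)K^{*\ell}$. Then $\delta_n^\ell(b,a)=0$ if and only if $b\cup a=0$ in $\rH^2(G_K,\Z/\ell^{n-1}(2))$. If moreover $[K(\mu_\ell):K]>2$, then every lift of $(b,a)$ to $Q_n/[Q_n]_3$ lifts to $Q_n$.
\end{theorem}

\begin{proof}
The condition is necessary by \eqref{eq:c}. For the converse, define a filtration $N_n=F_2\supset F_3\supset\cdots\supset F_{n+1}=1$ by
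$$F_j=\begin{cases}[Q_n]_j&\text{if $\ell$ is odd or $\sqrt{-1}\in K$\quad(Case 1),}\\ N_n\cap (P_j/P_{n+1})&\text{otherwise\quad(Case 2).}\end{cases}$$
For $3\le j\le n$, the group $N_n$ acts trivially on $W_j=F_{j-1}/F_{j+1}$. We claim that
\begin{equation}\label{eq:inj}
\rH^2(G_K,W_j)\to\rH^2(G_K,F_{j-1}/F_j)\quad\text{is injective.}
\end{equation}

Grant this, and take a lift of $(b,a)$ to $Q_n/F_j$. The obstruction to lifting its reduction mod $F_{j-1}$ to $Q_n/F_{j+1}$ lies in the kernel of \eqref{eq:inj}, so it vanishes. Repeating this step gives a lift to $Q_n$ which agrees with the original one mod $F_{j-1}$. Starting at $j=3$ proves the first assertion. If $[K(\mu_\ell):K]>2$, we are in Case 1, and $\rH^2(G_K,F_3/F_4)=0$ by local duality, since $\chi^2$ is nontrivial mod $\ell$. So every lift to $Q_n/F_3$ lifts to $Q_n/F_4$, and starting at $j=4$ proves the second assertion.

By local duality, $\rH^2(G_K,W)$ is naturally the group of coinvariants of $W(-1)$. To prove \eqref{eq:inj}, we show that $F_j/F_{j+1}$ maps to zero in the coinvariants of $W_j(-1)$.

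\emph{Case 1.} An element of $K^*$ which becomes an $\ell$-th power in $K(\mu_{\ell^\infty})$ lies in $\mu(K)K^{*\ell}$. Indeed, if $\mu_\ell\subset K$, then $K(\mu_{\ell^\infty})/K$ is procyclic and its first layer is generated by an $\ell$-th root of an element of $\mu(K)$. If $\mu_\ell\not\subset K$, then only $\ell$-th powers acquire an $\ell$-th root in an abelian extension. Hence $(b,a):\ker\chi\to\Z_\ell^2$ is surjective.

By \eqref{eq:action}, the untwisted action of $\ker\chi$ is trivial on $\pi/[\pi]_3$, and therefore on each $[\pi]_{j-1}/[\pi]_{j+1}$. So there are elements of $G_K$ whose twisted actions on $W_j(-1)$ are conjugation by $x$ and by $y$. The claim follows because $[x,F_{j-1}]$ and $[y,F_{j-1}]$ generate $F_j/F_{j+1}$.

\emph{Case 2.} Now $\ell=2$, and $b,a,-1$ are independent modulo squares. The group $W_j$ is killed by $4$, and $P_2$ acts trivially on it. If $\chi(g)\equiv1\bmod4$, the untwisted action of $g$ is trivial on $\pi/P_3$, and therefore on each $P_{j-1}/P_{j+1}$. So again there are elements acting on $W_j(-1)$ as $x$ and as $y$.

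For $i\geq2$, squaring induces linear maps $P_i/P_{i+1}\to P_{i+1}/P_{i+2}$ which commute with $[x,-]$ and $[y,-]$. Thus $[x,F_{j-1}]$ and $[y,F_{j-1}]$ span the subspace of $F_j/F_{j+1}$ generated by all the basis elements of \S\ref{sec:comm} other than $[x,y]^{2^{j-2}}$. Finally take $g$ with $\chi(g)\equiv3\bmod4$. It acts on $(N_n/[Q_n]_3)(-1)$ by $\chi(g)$. So $g-1$ sends the element $[x,y]^{2^{j-3}}$ of $W_j(-1)$ to $[x,y]^{2^{j-2}}$ modulo that subspace. This proves the claim.
\end{proof}

\subsection{Local $3$-nilpotent obstructions mod $2$ at all finite places}

For a lift $(b,a)_c$ to $Q_2$ with $\ell=2$, the obstruction to lifting to $\pi/P_4P_2^2$ is the pair of classes in $\rH^2(G_k,\Z/2)$ given by
\begin{equation}\label{eq:d3}
\Delta_x=\{-b\}\cup c+\binom b2\cup a,\qquad \Delta_y=\{-a\}\cup(a\cdot b+c)+\binom a2\cup b+\{2\}\cup a .
\end{equation}
Here $a\cdot b$ is the pointwise product of cochains; see \cite[\S\S3.2, 5.2]{W1}. The argument of \cite[\S5.4]{W1} needs only a small change to include dyadic fields. Write $(\ ,\ )_v$ for the quadratic Hilbert symbol.

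\begin{proposition}\label{prop:d3}
Let $K$ have any residue characteristic. Then $\dtwo(b,a)=0$ if and only if $(b,a)_v=1$ and the following hold.
\begin{itemize}
\item[\rm(i)] If $-b\in K^{*2}$, then $(2\sqrt{-b},a)_v=1$.
\item[\rm(ii)] If $-a\in K^{*2}$, then $(2\sqrt{-a},b)_v=1$.
\item[\rm(iii)] If $ab\in K^{*2}$, then $(2\sqrt{ab},a)_v=1$.
\end{itemize}
\end{proposition}

\begin{proof}
A lift $(b,a)_c$ exists if and only if $(b,a)_v=1$. As $c$ varies, $(\Delta_x,\Delta_y)$ runs through a coset of the subspace of $\F_2^2$ consisting of the pairs $(\{-b\}\cup z,\{-a\}\cup z)$ with $z\in\rH^1(G_K,\Z/2)$. This coset contains $0$ if and only if every linear form vanishing on the subspace vanishes on the coset. The Hilbert symbol is nondegenerate. So the forms $\Delta_x$, $\Delta_y$ and $\Delta_x+\Delta_y$ vanish on the subspace exactly when $-b$, $-a$ and $ab$, respectively, is a square.

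Two identities of mod $2$ cochains are proved in \cite[\S5.4]{W1} over any field of characteristic not $2$. For suitable square roots, $\binom b2=\{2\sqrt{-b}\}$ if $-b$ is a square, and $\binom a2+\binom b2=\{\sqrt{b/a}\}$ if $b/a$ is a square. By \eqref{eq:d3} and $\{-a\}\cup a=0$, the values of the three forms in the three cases are
$$\{2\sqrt{-b}\}\cup a,\qquad\{2\sqrt{-a}\}\cup b+\{2\}\cup a,\qquad\{2\sqrt{b/a}\}\cup a .$$
In the second case $\{2\}\cup a=\{2\}\cup\{-1\}=0$. In the third case $a\cup a=b\cup a=0$, so $\sqrt{b/a}$ may be replaced by $\sqrt{ab}$. In each case $(b,a)_v=1$ makes the sign of the root irrelevant.
\end{proof}

\section{Evaluating $\delta_n^\ell$ over number fields}\label{sec:global}

In this section $k$ is a number field.

\subsection{The Hasse principle holds for $n\le3$}

The following duality argument is of the kind used for a single triple Massey product in \cite{MT1}.

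\begin{theorem}\label{thm:hasse}
The obstructions $\delta_2^\ell$, $\delta_3^\ell$ and $\dtwo$ satisfy the Hasse principle over $k$.
\end{theorem}

\begin{proof}
Let $Q$ be $Q_2$, $Q_3$ or $\pi/P_4P_2^2$, and let $N=[Q,Q]$. Then $N$ is abelian and is a quotient of $M/\fm^2M$. The obstruction to lifting $(b,a)$ to $Q$ is a single class in $\rH^2(G_k,N)$. As $[k(\mu_\ell):k]$ is prime to $\ell$, we may assume that $\mu_\ell\subset k$. By Poitou--Tate duality, it suffices to show that an everywhere locally trivial class $\alpha\in\rH^1(G_k,\widehat N)$ is zero.

The twisted action is trivial on $N/\fm N$ and on $\fm N$, since these are subquotients of $P_2/P_3$ and $P_3/P_4$. So there is an exact sequence
$$0\to\Z/\ell\to\widehat N\to B\to0$$
with trivial action on the outer terms. Let $\partial:B\to\Hom(G_k,\Z/\ell)$ be its boundary map. The image of $\alpha$ in $\Hom(G_k,B)$ is locally trivial, hence zero. So $\alpha$ comes from a character $\psi:G_k\to\Z/\ell$. On each decomposition group, $\psi$ agrees with some element of $\partial B$. By Chebotarev's theorem, $\psi$ vanishes on the common kernel of the characters in $\partial B$. Hence $\psi\in\partial B$ and $\alpha=0$.
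\end{proof}

Together with Proposition~\ref{prop:d3} and the case of $\R$, this computes $\dtwo$ at every point.

\begin{corollary}\label{cor:d3}
For $(b,a)\in k^*\times k^*$, we have $\dtwo(b,a)=0$ if and only if $(b,a)_v=1$ at every place $v$, and conditions {\rm(i)--(iii)} of Proposition~\ref{prop:d3} hold in $k_v$ at every finite place $v$.
\end{corollary}

Only the real places, the places above $2$, and the places where $b$ or $a$ is not a unit need to be checked.

\subsection{The Hasse principle is false for $n\ge4$}

Our example is obtained from the point $(-10,11)$ of $X$ by multiplying one coordinate by $16$. The mechanism is that of Wang's counterexample to Grunwald's theorem \cite{Wa}. Compare also the nonvanishing Massey product with $\Z/8$ coefficients in \cite{HW2}.

\begin{theorem}\label{thm:fail}
Over every completion of $\Q$, we have $\delta_n^2(-10,176)=0$ for all $n$. Over $\Q$, we have $\delta_n^2(-10,176)\ne0$ for all $n\ge4$.
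\end{theorem}

\begin{proof}
Put $b=-10$, $a_0=11$ and $a=16a_0$. Choose the Kummer cocycles so that $a=a_0+4\{2\}$. Since $b+a_0=1$ in $\Q$, the point $(b,a_0)$ lifts to $\pi$.

There is no obstruction over $\R$ because $a>0$, and none over $\Q_p$ for $p\nmid110$ by Lemma~\ref{lem:pair}. There is none at $5$ or $11$ by Theorem~\ref{thm:tame}, because $176\equiv1\bmod5$ and $-10\equiv1\bmod11$. In $\Q_2^*/\pm\Q_2^{*2}$ the elements $b,a$ are independent, because $b$ has odd valuation and $11\equiv3\bmod8$. The group $\rH^2(G_{\Q_2},\Z/2^{n-1}(2))$ has order $2$, so $b\cup a=b\cup a_0+4\,b\cup\{2\}=0$ there. By Theorem~\ref{thm:wild} there is no obstruction at $2$.

Suppose that $(b,a)$ lifts to $Q_4$ over $\Q$. Let $(b,a)_c$ and $(b,a_0)_{c_0}$ be the images in $Q_4/[Q_4]_3$ of this lift and of a lift of $(b,a_0)$ to $\pi$. The cochain $z=c-c_0$ takes values in $\Z/8(2)$, which is a trivial module. By \eqref{eq:c},
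\begin{equation}\label{eq:z}
z(gh)=z(g)+z(h)+4\,b(g)\{2\}(h)\qquad\text{in }\Z/8 .
\end{equation}
So $z$ mod $2$ is the Kummer character of some $r\in\Q^*$. We compute all the symbols $(2,r)_v$.

\emph{The place $2$.} The classes \eqref{eq:d3} vanish for both lifts, and the cocycles $a$ and $a_0$ agree mod $4$. Subtracting gives $\{10\}\cup\{r\}=\{-11\}\cup\{r\}=0$ mod $2$. Since $-55\equiv1\bmod8$, we get $(2,r)_2=(-110,r)_2=1$.

\emph{The real place and the primes $p\equiv\pm1\bmod8$.} Here $2$ is a square, so $(2,r)_v=1$.

\emph{The primes $p\equiv\pm3\bmod8$.} Here $(2,r)_p=(-1)^{v_p(r)}$. Take $\varphi,\tau$ as in Section~\ref{sec:local}, and put $\tau'=\varphi\tau\varphi^{-1}$. The cocycle $\{2\}$ vanishes on inertia and is odd at $\varphi$. So $z$ is a homomorphism on inertia, with $z(\tau')=pz(\tau)$ and $z(\tau)\equiv v_p(r)\bmod2$. Evaluating $z$ on $\varphi\tau=\tau'\varphi$ by \eqref{eq:z} gives
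$$(p-1)z(\tau)\equiv4v_p(b)\mod8 .$$
Thus $v_p(r)$ is even if $p\equiv3\bmod8$, and $v_p(r)\equiv v_p(b)\bmod2$ if $p\equiv5\bmod8$.

It follows that $(2,r)_v=-1$ for $v=5$ and for no other place. This contradicts Hilbert reciprocity.
\end{proof}

\subsection{A local-global principle for every $n$}

Fix $\ell$, $n$ and $(b,a)$. Abbreviate $Q=Q_n$, $N=N_n$, and $\widehat N=\Hom(N^{\ab},\overline k^*)$. Let $\Gamma$ be a finite quotient of $G_k$ through which both the action on $Q$ and the cocycle $(b,a):G_k\to Q^{\ab}$ factor. The group
$$E=\{(\gamma,g)\in Q\rtimes\Gamma:\ \gamma\equiv y^{a(g)}x^{b(g)}\bmod N\}$$
is an extension of $\Gamma$ by $N$. Lifts of $(b,a)$ to $Q$ over a field $F\supset k$ correspond to homomorphisms $G_F\to E$ over $\Gamma$. Embed $E$ in some $\mathrm{SL}_r(k)$, let $Y$ be the $\Gamma$-torsor over $k$ defined by $G_k\to\Gamma$, and put
$$V=(\mathrm{SL}_r\times Y)/E .$$
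We use the following results.

\begin{itemize}
\item[(A)] $V$ is a homogeneous space of $\mathrm{SL}_r$ with geometric stabilizer $N$, and the outer Galois action on $N$ is the one given by $E$. Pulling back the $E$-torsor $\mathrm{SL}_r\times Y\to V$ gives a bijection from $V(F)/\mathrm{SL}_r(F)$ to the lifts over $F$ up to conjugation by $N$ \cite[Thm.~9.6]{PS}; see also \cite[\S2]{HW2}.

\item[(B)] Suppose that $N$ has a filtration by normal subgroups, stable under the outer action, with cyclic quotients. If a family in $\prod_vV(k_v)$ is orthogonal to the unramified Brauer group $\Br_{\rm nr}V$, then $V(k)\ne\emptyset$ \cite[Thm.~B]{HW1}.

\item[(C)] $\Br_{\rm nr}V_{\overline k}$ is the group $B_0(N)$ of classes in $\rH^2(N,\Q/\Z)$ which vanish on all abelian subgroups \cite{Bo,CTS}.

\item[(D)] Let $\Br_1V=\ker(\Br V\to\Br V_{\overline k})$. Then $\operatorname{Pic}V_{\overline k}=\widehat N$, and $\Br_1V$ modulo constants embeds in $\rH^1(G_k,\widehat N)$. If a cocycle $\alpha$ represents an unramified class, then the character $\alpha(g)$ is trivial on every $u\in N$ such that $g(u)$ is conjugate to $u^{\chi(g)}$. This is due to Harari, Demarche and Lucchini Arteche; see \cite[Prop.~3.3]{HW2}.
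\end{itemize}

The hypothesis of (B) holds here, because $E$ acts by scalars on each $[Q]_i/[Q]_{i+1}$. It remains to control $\Br_{\rm nr}V$. We begin with $B_0(N)$, using the Hopf formula viewpoint of Moravec \cite{Mo}.

\begin{lemma}\label{lem:B0}
We have $B_0(N)=0$. Hence $\Br_{\rm nr}V\subset\Br_1V$.
\end{lemma}

\begin{proof}
Write $N=[\pi]_2/R$ with $R=[\pi]_2\cap P_{n+1}$. Let $H$ be the closed subgroup generated by those commutators of two elements of $[\pi]_2$ which lie in $R$. We claim that $H=R\cap\pi''$.

By the Jacobi identity, $L_i$ is spanned by the brackets $[L_{i'},L_{i-i'}]$ with $2\le i'\le i-2$, together with the elements $\ad(x)^h\ad(y)^{i-2-h}[x,y]$. The latter map to a basis of $I^{i-2}M/I^{i-1}M$. So the former span the kernel $L_i''$ of $L_i\to I^{i-2}M/I^{i-1}M$, and $L_i''$ is a direct summand.

Let $\gamma\in R\cap\pi''\cap[\pi]_i$, and put $d=\max(n+1-i,0)$. The image of $\gamma$ in $L_i$ lies in $\ell^dL_i\cap L_i''=\ell^dL_i''$. Hence $\gamma$ is congruent mod $[\pi]_{i+1}$ to a product of commutators $[u^{\ell^d},u']$ with $u\in[\pi]_{i'}$, $u'\in[\pi]_{i-i'}$ and $2\le i'\le i-2$. These lie in $P_{i+d}\subset P_{n+1}$, so they lie in $H$. Induction on $i$ and passage to the limit prove the claim.

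Now let $\widetilde N$ be the central extension of $N$ by $\Q/\Z$ given by a class in $B_0(N)$. Commuting elements of $N$ have commuting lifts in $\widetilde N$. Since $[\pi]_2$ is a free pro-$\ell$ group, the map $[\pi]_2\to N$ lifts to a continuous homomorphism $\phi:[\pi]_2\to\widetilde N$. Its restriction $R\to\Q/\Z$ kills $H=R\cap\pi''$, so it extends to a character of $M$. Dividing $\phi$ by this character gives a splitting $N\to\widetilde N$.
\end{proof}

Let $G_{k,\ell}$ be the Galois group of the maximal extension of $k$ unramified outside $\ell$ and $\infty$. Consider the finite group
$$\Psi=\rH^1(G_{k,\ell},\Z/\ell^{n-1}(-1)),$$
which does not depend on $(b,a)$. Its coefficient module is the submodule of $\widehat N$ dual to $N/[Q]_3$. We will use the hypothesis
\begin{equation}\label{eq:span}
\text{the vectors $(v(b),v(a))$, for the finite places $v\nmid\ell$, span $\F_\ell^2$.}
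\end{equation}

\begin{lemma}\label{lem:Br1}
Assume \eqref{eq:span}. Then the image of $\Br_{\rm nr}V$ in $\rH^1(G_k,\widehat N)$ is contained in the image of $\Psi$.
\end{lemma}

\begin{proof}
Let $k_0$ be the field cut out by the untwisted action on $Q$. It contains $\mu_{\ell^n}$ and is unramified outside $\ell$ and $\infty$. So $G_{k_0}$ contains the inertia groups at all finite $v\nmid\ell$. By \eqref{eq:span}, the homomorphism $(b,a):G_{k_0}\to Q^{\ab}$ is surjective. The outer action of $G_{k_0}$ on $N$ is by conjugation through this homomorphism.

Let $\alpha$ be a cocycle representing an unramified class. By (D), $\alpha$ vanishes on the kernel of $G_{k_0}\to Q^{\ab}$, so it induces a cocycle on $Q^{\ab}$. Put $A=\Lambda/\fm^{n-1}$. As a $Q^{\ab}$-module, $\widehat N$ is $\Hom(A,\Q/\Z)$. Write $\alpha_x$ and $\alpha_y$ for the values of the induced cocycle at $x^{-1}$ and $y^{-1}$. Since $x$ and $y$ commute in $Q^{\ab}$,
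\begin{equation}\label{eq:koszul}
\alpha_x(\eta f)=\alpha_y(\xi f)\qquad\text{for all }f\in A .
\end{equation}
The subgroup $N\cap(P_n/P_{n+1})$ is central in $Q$ and maps onto $\fm^{n-2}A$. By (D) again, $\alpha_x$ and $\alpha_y$ vanish on $\fm^{n-2}A$.

Define $\nu:IA\to\Q/\Z$ by $\nu(\xi f+\eta f')=\alpha_x(f)+\alpha_y(f')$. To see that this is well defined, let $f,f'\in\Lambda$ satisfy $\xi f+\eta f'\in\fm^{n-1}$. We have $I\cap\fm^{n-1}=I\fm^{n-2}$. After changing $f,f'$ by elements of $\fm^{n-2}$, we may therefore assume that $\xi f+\eta f'=0$. Then $(f,f')=(\eta f'',-\xi f'')$ for some $f''$, and $\alpha_x(f)+\alpha_y(f')=0$ by \eqref{eq:koszul}.

Extend $\nu$ to a character of $A$. Its coboundary agrees with $\alpha$ at $x^{-1}$ and $y^{-1}$, hence on $G_{k_0}$. By inflation-restriction, the class of $\alpha$ comes from $\rH^1(\Gal(k_0/k),\widehat N^{G_{k_0}})$. Finally, $\widehat N^{G_{k_0}}$ is dual to $N^{\ab}/IN^{\ab}=N/[Q]_3$.
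\end{proof}

\begin{theorem}\label{thm:lg}
{\rm(1)} For any $(b,a)\in k^*\times k^*$, we have $\delta_n^\ell(b,a)=0$ if and only if some lift of $(b,a)$ to $Q/[N,N]$ over $k$ lifts to $Q$ over every $k_v$.

{\rm(2)} Assume \eqref{eq:span}. Then $\delta_n^\ell(b,a)=0$ if and only if there are a lift $(b,a)_c$ to $Q/[Q]_3$ over $k$, and lifts to $Q$ over all $k_v$, almost all unramified, whose images $(b,a)_{c_v}$ in $Q/[Q]_3$ satisfy
\begin{equation}\label{eq:rec}
\sum_v\inv_v\big(\psi\cup(c_v-c)\big)=0\qquad\text{for all }\psi\in\Psi .
\end{equation}
In particular, {\rm(1)} then holds with $[N,N]$ replaced by $[Q]_3$.
\end{theorem}

\begin{proof}
A global lift to $Q$ provides all the required data, with $c_v=c$ in (2). For the converse, put $N'=[N,N]$ in (1) and $N'=[Q]_3$ in (2). Let $C=N/N'$. The given global lift is a homomorphism $s_0:G_k\to E/N'$. The $E$-torsor over $V$ gives a homomorphism $\pi_1(V)\to E/N'$. Dividing it by the pullback of $s_0$ gives a cocycle with values in $C$, and so a class $\omega\in\rH^1(V,C)$. Over $\overline k$, this class is the quotient map $\pi_1(V_{\overline k})=N\to C$.

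For $\psi\in\rH^1(G_k,\widehat C)$, the class $\psi\cup\omega$ lies in $\Br_1V$. Its image in $\rH^1(G_k,\widehat N)$ is that of $\psi$, up to sign \cite[Thm.~4.1.1]{Sk}. By Lemma~\ref{lem:B0}, together with Lemma~\ref{lem:Br1} in case (2), every element of $\Br_{\rm nr}V$ is therefore the sum of a constant class and a class $\psi\cup\omega$. In case (2) we may take $\psi\in\Psi$.

By (A), the given local lifts come from points $p_v\in V(k_v)$. By construction, $\omega(p_v)$ is the difference between the local lift and $s_0$ modulo $N'$. It is $0$ in case (1), and $c_v-c$ in case (2). In both cases $(p_v)$ is orthogonal to $\Br_{\rm nr}V$. By (B), $V$ has a rational point, and (A) gives a global lift.
\end{proof}

For all but finitely many $\ell$, the freedom provided by Theorem~\ref{thm:wild} suffices to satisfy \eqref{eq:rec}.

\begin{corollary}\label{cor:generic}
Let $\ell\ge5$ be unramified in $k$ and prime to the order of $\rK_2(\mathcal O_k)$. Suppose that $(b,a)$ satisfies \eqref{eq:span}, and that $b,a$ are independent in $k_v^*/k_v^{*\ell}$ for every $v\mid\ell$. Then for every $n$, we have $\delta_n^\ell(b,a)=0$ over $k$ if and only if this holds over $k_v$ for all finite $v\nmid\ell$.
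\end{corollary}

\begin{proof}
Assume the local conditions. For $v\mid\ell$ we have $[k_v(\mu_\ell):k_v]=\ell-1>2$. So Theorem~\ref{thm:wild} applies, and $\rH^2(G_{k_v},\Z/\ell^{n-1}(2))=0$. Thus $b\cup a\in\rH^2(G_k,\Z/\ell^{n-1}(2))$ is everywhere locally trivial. The dual module $\Z/\ell^{n-1}(-1)$ is split by a cyclic extension, so by Chebotarev's theorem its $\rH^1$ contains no nonzero locally trivial class. By Poitou--Tate duality $b\cup a=0$, and a global lift $(b,a)_c$ exists.

Choose lifts to $Q$ at all $v\nmid\ell$, almost all unramified. Their contribution to \eqref{eq:rec} is a character of $\Psi$. The kernel of
$$\Psi\to\bigoplus_{v\mid\ell}\rH^1(G_{k_v},\Z/\ell^{n-1}(-1))$$
is dual to a subgroup of $\rH^2(G_{k,\ell},\Z/\ell^{n-1}(2))$. By \cite{Ta,So} the latter group is $\rK_2(\mathcal O_k[1/\ell])/\ell^{n-1}$, which is zero. Local duality then gives classes $z_v\in\rH^1(G_{k_v},\Z/\ell^{n-1}(2))$, for $v\mid\ell$, such that \eqref{eq:rec} holds with $c_v=c+z_v$. Each of these $(b,a)_{c_v}$ lifts to $Q$ by Theorem~\ref{thm:wild}, and Theorem~\ref{thm:lg}(2) applies.
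\end{proof}

\begin{example}\label{ex:global}
Let $k=\Q$ and $\ell\ge5$, and recall that $\rK_2(\Z)=\Z/2$. Let $b,a$ be integers such that $ab$ is squarefree, $\ell\mid b$, $|b|>\ell$, and $a^{\ell-1}\not\equiv1\bmod\ell^2$. By Corollary~\ref{cor:generic} and \eqref{eq:hope}, for every $n$ the global obstruction satisfies
$$\delta_n^\ell(b,a)=0\iff a+b\text{ is an $\ell^{n-1}$-th power modulo every prime dividing }ab .$$
For instance, $\delta_n^5(10,3)=0$ for all $n$.
\end{example}

\subsection{The $n$-nilpotent section conjecture is false for every $n$}

The $n$-nilpotent section conjecture for $X$, as formulated in \cite[\S4.4]{W1}, involves all primes $\ell$ at once. It predicts that if the Kummer class of $(b,a)$ lifts to the maximal $n$-nilpotent quotient of the profinite group $\pi_1(X_{\overline k})$, then it is the class of a point or tangential point. The images of these points are the pairs with $a+b=1$, $a+b=0$, $a=1$ or $b=1$ \cite[\S2.2]{W1}. The idea below of building a section from a freely generated Galois group is Hoshi's \cite{Ho}.

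\begin{proposition}\label{prop:sc}
For every $i\ge2$, the point $(2^i,-1)$ lifts over $\Q$ to the maximal pro-nilpotent quotient of $\pi_1(X_{\overline\Q})$. Hence the $n$-nilpotent section conjecture for $X$ fails for every $n$, as does its pro-nilpotent version, over every number field and every finite extension of $\Q_p$.
\end{proposition}

\begin{proof}
The pro-nilpotent quotient is the product of the pro-$\ell$ quotients, so we may treat each $\ell$ separately. Let $(b,a)=(2^i,-1)$. For odd $\ell$, the Kummer class of $-1$ is trivial, and $g\mapsto x^{b(g)}$ is a lift.

Let $\ell=2$, and let $G$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside $2$ and $\infty$. The action on $\pi$ is trivial on $\pi/P_2$, so its image is pro-$2$. Thus the action and the cocycles $b,a$ factor through $G$. By a theorem of Markshaitis \cite{Ma} (see also \cite{GJ}), $G$ is the free pro-$2$ product of $\Z_2$ and the group of order $2$ generated by a complex conjugation.

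Over $\R$, the pair $(b,a)$ has the same Kummer class as the point $(2,-1)$ of $X$. This gives a lift on the factor $\Z/2$. On the factor $\Z_2$ there is no obstruction. The two lifts define a section $G\to\pi\rtimes G$ lifting $(b,a)$.

Finally, $(2^i,-1)$ satisfies none of the four equations above, and the Kummer map $k^*\to\rH^1(G_k,\widehat\Z(1))$ is injective for the fields in question.
\end{proof}

\end{document}
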